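# Free quotients and the boundary of reduced outer space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ be a free group of rank $n\ge 2$. We show that the boundary of the Bestvina–Feighn bordification of reduced outer space is homotopy equivalent to a wedge of $(n-2)$-spheres. This answers a question of Bux, Smillie and Vogtmann. The role of the Tits building is played by the poset of free quotients of $F_n$, which is Cohen–Macaulay. The main step is proved by folding: given a non-free action of $F_n$ on a simplicial tree with no global fixed point, the nonempty elliptic free factor systems form a contractible poset. We also present the homology of the boundary by generators and relations, and show that for $n\ge3$ it is not the dualizing module of $\mathrm{Out}(F_n)$.

## Introduction

Let $F=F_n$ be a free group of rank $n\ge2$. Reduced outer space [11] is the space of marked metric graphs with fundamental group $F$ and no separating edge, up to scaling. It is a union of open simplices. Adding the missing faces produces a simplicial complex $\mathcal R$, and the added faces form a subcomplex $\partial\mathcal R$.

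Bestvina and Feighn [2] constructed a bordification of outer space and used it to prove that $\mathrm{Out}(F)$ is a virtual duality group. In the reduced setting, Bux, Smillie and Vogtmann [8] identified this bordification with their jewel space. Vogtmann [23] proved that its boundary is homotopy equivalent to $\partial\mathcal R$ (see also [7, Theorem D]).

The model for these constructions is the Borel–Serre bordification for $GL_n(\mathbb Z)$ [5]. Its boundary is homotopy equivalent to the Tits building of $\mathbb Q^n$, which is a wedge of $(n-2)$-spheres, and the homology of the boundary is the dualizing module.

For $\mathrm{Out}(F)$, the boundary is known to be $(n-3)$-connected [7, 23]. Bux, Smillie and Vogtmann asked for its homotopy type. The question is raised again in [7, Question 1.1] and [23], and [6] gives a recent account. The simplicial boundary of *unreduced* outer space is a different complex, with a different homotopy type already for $n=2$. It is the subject of [6] and is not studied here.

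We answer three questions suggested by the arithmetic case:

- What is the homotopy type of $\partial\mathcal R$?
- Which algebraically defined complex takes the place of the building?
- What is the homology of $\partial\mathcal R$ as an $\mathrm{Out}(F)$-module? Is it the dualizing module?

## 1. Contents of the paper

Let $\mathcal Q$ be the set of normal subgroups $N\ne 1,F$ such that $F/N$ is free, ordered by inclusion. We call it the *poset of free quotients*. A simplex of $\partial\mathcal R$ is an $F$-tree, and the subgroup generated by its vertex stabilizers belongs to $\mathcal Q$.

Our main result (Theorem 5.1) is that *this map $\partial\mathcal R\to\mathcal Q$ is a homotopy equivalence, and both spaces are homotopy equivalent to an infinite wedge of $(n-2)$-spheres.*

The usual substitute for the building is the complex of free factors, which is also a wedge of $(n-2)$-spheres up to homotopy [7, 16]. It maps naturally to $\mathcal Q$, but for $n\ge3$ this map is not a homotopy equivalence (Remark 5.3).

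Section 2 fixes notation. In Section 3 we view $\partial\mathcal R$, up to homotopy, as a union of deformation spaces. Guirardel and Levitt [13] proved that deformation spaces are contractible, so each of them may be replaced by a point. This turns $\partial\mathcal R$ into a poset of free factor systems. That section is close to the work of Brück and Gupta [7].

Section 4 contains the main new step (Theorem 4.1). Let $T$ be a simplicial $F$-tree, with arbitrary edge stabilizers. If the action is not free and has no global fixed point, then the nonempty free factor systems which are elliptic in $T$ form a contractible poset. The existence of one such system follows from Stallings' folding [22], and Theorem 4.1 is a version of this fact with parameters.

The proof uses the technique behind the contractibility theorem of [13], namely Skora's canonical deformation of a map between trees [21]. In [13] the two trees lie in one deformation space, and the path never leaves it. Here we fold a free splitting $S$ towards $T$ and stop as soon as some nontrivial element is elliptic. These first elliptic elements are those whose axis in $S$ has an image of least diameter in $T$. At the stopping time edge stabilizers are still trivial, so these elements determine a free factor system. This system varies semicontinuously over a contractible space of maps $S\to T$, and that contracts the poset.

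In Section 5 we take for $T$ a Cayley tree of a free quotient. We deduce the main theorem and show that $\mathcal Q$ is Cohen–Macaulay.

In Section 6 we study the module $\widetilde H_{n-2}(\partial\mathcal R)$. Marked graphs without separating edges give a finite resolution of it. We derive a presentation like the one found by Bykovskii [9] for the Steinberg module of $GL_n(\mathbb Z)$. Finally we show that, for $n\ge 3$, this module is not dualizing. A result of the same kind for the free factor complex and $\mathrm{Aut}(F_5)$ is in [17].

## 2. Trees and posets

### Free splittings

Trees are simplicial, with edges of length 1, and groups act without inversions. An element or a subgroup is *elliptic* if it fixes a point. A finitely generated group whose elements are all elliptic is elliptic [20]. An $F$-tree is *nontrivial* if $F$ is not elliptic. It then has a unique minimal invariant subtree.

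A *free splitting* is a nontrivial minimal $F$-tree with trivial edge stabilizers and no vertex of valence 2, considered up to equivariant isomorphism. It has finitely many orbits of edges. Write $S\le S'$ if $S$ is obtained from $S'$ by collapsing some orbits of edges; the collapse map is then unique. The resulting poset $\mathcal S$ is the face poset of a simplicial complex, the free splitting complex (or sphere complex [15]). A splitting with $j+1$ orbits of edges is a $j$-simplex.

The subcomplex $\mathcal R\subset\mathcal S$ consists of those $S$ for which $S/F$ has no separating edge. The subcomplex $\partial\mathcal R\subset\mathcal R$ consists of those on which $F$ does not act freely.

Let $S$ be a free splitting and $g\ne1$. We denote by $L_g\subset S$ the axis of $g$ if $g$ is hyperbolic, and its unique fixed point otherwise. For every $x\in S$ we have $L_g\subset\bigcup_{i\in\mathbb Z}g^i[x,gx]$. A collapse map sends $L_g$ onto $L_g$.

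### Free factor systems

A *free factor system* is a set $\mathcal A=\{[A_1],\dots,[A_k]\}$ of conjugacy classes of nontrivial subgroups such that $F=A_1*\dots*A_k*B$ for some $B$ and some choice of representatives. We allow $k=0$. The *rank* of $\mathcal A$ is the sum of the ranks of the $A_i$, and its *corank* is the rank of $B$. Write $\mathcal A\le\mathcal A'$ if each $A_i$ is conjugate into a group of $\mathcal A'$.

Let $\mathcal F$ be the poset of all systems other than $\{[F]\}$. Its least element is $\emptyset$. The nontrivial vertex stabilizers of a free splitting $S$ form a system $\mathcal V(S)\in\mathcal F$, whose corank is the first Betti number of $S/F$. The map $\mathcal V:\mathcal S\to\mathcal F$ is onto and reverses the order.

For any $Z\subset F$ there is a least system $\mathrm{supp}(Z)$ such that every nontrivial element of $Z$ is conjugate into one of its groups [3, Section 2.6]. If $Z$ is the set of elliptic elements of a free splitting $S$, then $\mathrm{supp}(Z)=\mathcal V(S)$.

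### Posets

Topological terms applied to a poset $X$ refer to its geometric realization $|X|$. The empty set is the sphere of dimension $-1$. We use four standard facts (see also [4]).

**(P1)** Let $\varphi:X\to Y$ be order-preserving. If all fibres $\varphi^{-1}(Y_{\le y})$ are contractible, then $\varphi$ is a homotopy equivalence. If they are all $k$-connected, then $X$ is $k$-connected if and only if $Y$ is. The same holds with the fibres $\varphi^{-1}(Y_{\ge y})$, and for order-reversing maps [19, 1.6 and 7.6].

**(P2)** An order-preserving retraction $r$ of $X$ onto a subposet, with $r(x)\le x$ for all $x$, is a homotopy equivalence [19, 1.3].

**(P3)** If $X_1,X_2$ have least elements $0$, then $(X_1\times X_2)\setminus\{0\}$ is homeomorphic to the join of $X_1\setminus\{0\}$ and $X_2\setminus\{0\}$ [19, 1.9]. If they also have greatest elements $1\ne0$, then $(X_1\times X_2)\setminus\{0,1\}$ is homeomorphic to the suspension of the join of the posets $X_i\setminus\{0,1\}$ [24].

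**(P4)** Let $X^{\mathrm{top}}$ be the set $X$ with the topology whose open sets are the downward closed subsets. The map $|X|\to X^{\mathrm{top}}$ which sends the open simplex $x_0<\dots<x_p$ to $x_0$ is a weak homotopy equivalence, natural in $X$ [18, Theorem 2].

## 3. Unions of deformation spaces

Two trees lie in the same *deformation space* when their elliptic subgroups agree [12]. For free splittings, this means that $\mathcal V$ takes the same value on them. Given $\mathcal A\in\mathcal F$, set
$$K(\mathcal A)=\{S\in\mathcal S:\mathcal V(S)=\mathcal A\}.$$
This poset is the spine of a projectivized deformation space, restricted to trees with trivial edge stabilizers. The space deformation retracts onto its spine [13, Section 5], so [13, Theorem 6.1] gives the following (see also [14], and [11] for $\mathcal A=\emptyset$).

**Theorem 3.1 (Guirardel–Levitt).** *The poset $K(\mathcal A)$ is contractible for every $\mathcal A\in\mathcal F$.*

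For a subposet $\mathcal X\subset\mathcal F$, write $\mathcal S[\mathcal X]=\mathcal V^{-1}(\mathcal X)$. We shall prove:

**Proposition 3.2.** *For every $\mathcal X\subset\mathcal F$, the map $\mathcal V:\mathcal S[\mathcal X]\to\mathcal X$ is a homotopy equivalence. In particular, $\mathcal S[\mathcal X]$ is contractible if $\emptyset\in\mathcal X$.*

Several cases of this appear in [7], for instance in Theorems B and C. We need others, so we give a proof.

**Lemma 3.3.** *If $\mathcal A\le\mathcal V(S)$, the poset $\{S'\in K(\mathcal A):S'\ge S\}$ is contractible.*

*Proof.* Let $H$ be a finitely generated free group, and let $\mathcal B$ be a free factor system of $H$, possibly $\{[H]\}$. Consider $H$-trees $Y$ with finitely many orbits of edges, trivial edge stabilizers and no vertex of valence 2, whose nontrivial vertex stabilizers are the groups of $\mathcal B$. We require $Y$ to have $m$ orbits of terminal vertices, with chosen representatives $\ell_1,\dots,\ell_m$. Edges containing a terminal vertex are called *legs*. Let $K_m(H,\mathcal B)$ be the set of such trees, up to equivariant isomorphism preserving each $\ell_i$. It is ordered by collapsing edges other than legs.

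A tree $S'\ge S$ is described by the preimages of small closed neighborhoods of the vertices of $S$. One vertex $v$ in each orbit suffices, and the preimages may be chosen independently. The poset of the lemma is therefore the product of the posets $K_{m_v}(F_v,\mathcal A_v)$. Here $F_v$ is the stabilizer of $v$, $\mathcal A_v$ is the system induced by $\mathcal A$ on $F_v$, and $m_v\ge1$ is the number of $F_v$-orbits of edges at $v$. We show that each factor $K_m=K_m(H,\mathcal B)$ is contractible.

If $H=1$ (so that $m\ge3$), or if $\mathcal B=\{[H]\}$, the tree whose edges are all legs is a least element. In the remaining cases we use induction on $m$. If $H$ has rank at least 2, then $K_0$ is contractible by Theorem 3.1. If $H\simeq\mathbb Z$ and $\mathcal B=\emptyset$, we start from $K_1$, which is a single point.

Define $q:K_{m+1}\to K_m$ by deleting the last orbit of legs and erasing the vertices of valence 2 that this creates. It preserves the order. Fix $Y\in K_m$. An element of $q^{-1}(Y)$ is specified by the point at which the leg containing $\ell_{m+1}$ is attached. This is a non-terminal vertex of $Y$ or the midpoint of an edge. Different points give different elements, because the identity is the only equivariant automorphism of $Y$ fixing the $\ell_i$. Thus $|q^{-1}(Y)|$ is the barycentric subdivision of $Y$ with its terminal half-edges removed, which is a tree.

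Suppose $q(Z)\ge Y$. Collapse those edges of $Z$ which lie in an edge of $q(Z)$ collapsed by $q(Z)\to Y$. This gives $r(Z)\le Z$ in $q^{-1}(Y)$, and $r$ is an order-preserving retraction. By (P2), the fibre $\{Z:q(Z)\ge Y\}$ is contractible. By (P1), $q$ is a homotopy equivalence. $\square$

*Proof of Proposition 3.2.* For $\mathcal A\in\mathcal X$, consider the fibre $\{S\in\mathcal S[\mathcal X]:\mathcal V(S)\ge\mathcal A\}$. It contains $K(\mathcal A)$, and the inclusion is a homotopy equivalence by Lemma 3.3 and (P1). The fibre is therefore contractible by Theorem 3.1, and (P1) applies to $\mathcal V$. $\square$

Let $\mathcal F^+$ be the poset of nonempty systems of positive corank.

**Corollary 3.4.**

1. *The map $\mathcal V:\partial\mathcal R\to\mathcal F^+$ is a homotopy equivalence.*
2. *The complex $\mathcal R$ is contractible, and $\partial\mathcal R$ is $(n-3)$-connected.*

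Assertion (2) is known (see [7, 23]).

*Proof.* An edge of a graph is separating if and only if it is so after other edges have been collapsed. Hence collapsing all separating edges of $S/F$ defines order-preserving retractions
$$\mathcal S[\mathcal F^+]\to\partial\mathcal R,\qquad \mathcal S[\mathcal F^+\cup\{\emptyset\}]\to\mathcal R.$$
By (P2) and Proposition 3.2, we get (1) and the contractibility of $\mathcal R$. A free action has at least $n$ orbits of edges, so $\partial\mathcal R$ contains the $(n-2)$-skeleton of $\mathcal R$. It is therefore $(n-3)$-connected. $\square$

## 4. Contractibility

Throughout this section, $T$ is a nontrivial $F$-tree on which $F$ does not act freely. Its edge stabilizers are arbitrary, and the action need not be faithful. Let $\mathcal E(T)\subset\mathcal F$ be the poset of nonempty free factor systems whose groups are all elliptic in $T$.

**Theorem 4.1.** *The poset $\mathcal E(T)$ is contractible.*

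Let $\mathcal S_T=\mathcal S[\mathcal E(T)\cup\{\emptyset\}]$. This is the poset of free splittings admitting an equivariant map to $T$. It is contractible by Proposition 3.2. We shall attach an element of $\mathcal E(T)$ to each such map.

### Narrow elements

For $S\in\mathcal S_T$, let $M(S)$ be the set of equivariant maps $f:S\to T$ which are linear, possibly constant, on each edge. Vertices may be sent to arbitrary points of $T$. Set
$$d(f,f')=\max_v d(f(v),f'(v)),$$
where $v$ runs over the vertices of $S$.

A map is determined by the image of one vertex $v$ in each orbit, and this image may be any point fixed by $F_v$. So $M(S)$ is a finite product of nonempty subtrees of $T$. In particular, it is contractible.

**Definition 4.2 (width, narrow element).** Let $f\in M(S)$. The *width* of $g\in F\setminus\{1\}$ is
$$w_f(g)=\operatorname{diam}f(L_g)\in[0,\infty].$$
An element is *narrow* if its width is minimal. The set of narrow elements is denoted by $\mathrm{Nar}(f)$.

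If $S\le S'$, composition with the collapse map embeds $M(S)$ isometrically into $M(S')$. This does not change widths.

**Lemma 4.3.** *Let $f\in M(S)$.*

1. *Narrow elements exist and have finite width. If $w_f(g)$ is finite, then $f(L_g)$ contains two points at distance $w_f(g)$.*
2. *If $f'\in M(S)$ is close enough to $f$, then $\mathrm{Nar}(f')\subset\mathrm{Nar}(f)$.*

*Proof.* The width of $g$ is the supremum of $d(f(u),f(v))$ over vertices $u,v$ of $L_g$. Since $S$ has finitely many orbits of vertices, the distances between images of vertices take finitely many values modulo 1. They thus form a closed discrete subset of $[0,\infty)$. Every finite width belongs to this set and is attained.

Some $g\ne1$ is elliptic in $T$. Its width is finite, because $f(L_g)$ is the $\langle g\rangle$-orbit of a compact set. This proves (1).

By discreteness, there is $\eta>0$ such that every non-minimal width exceeds the minimum by at least $\eta$. We have $|w_f(g)-w_{f'}(g)|\le2d(f,f')$ for all $g$ of finite width, and infinite widths stay infinite. So (2) holds when $d(f,f')<\eta/4$. $\square$

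### Folding

**Lemma 4.4 (folding lemma).** *Given $f\in M(S)$, there exists $S'\in\mathcal S_T$ in which all elements of $\mathrm{Nar}(f)$ are elliptic.*

The equivalence relation used below is the one which defines Skora's intermediate tree at time $t$ (see [21], [14], and [13, Section 6]). The point is to take for $t$ half the minimal width. Since $f$ may collapse edges, and $T$ need not be in the deformation space of $S$, we construct the tree we need directly.

*Proof.* Let $2t\ge0$ be the minimal width, and write $B(c,t)$ for the closed ball in $T$. If $g$ is narrow, the subtree $f(L_g)$ contains two points at distance $2t$. Their midpoint $c_g$ is the only point $c\in T$ such that $f(L_g)\subset B(c,t)$. It lies in $f(L_g)$, and by uniqueness it is fixed by $g$.

Call a segment $[x,y]\subset S$ *foldable* if
$$f(x)=f(y)\quad\text{and}\quad f([x,y])\subset B(f(x),t).$$
Since $[x,z]\subset[x,y]\cup[y,z]$, this defines an invariant equivalence relation on $S$.

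The points $c_g$ and the images of the vertices of $S$ form a countable invariant subset of $T$. Choose an invariant set $P\subset T$ which avoids it and consists of one interior point in each edge. Let $W=f^{-1}(P)$. This set contains no vertex and meets each edge of $S$ in a finite set. The map $f$ is injective near each point of $W$.

Let $S_W$ be the tree dual to $W$. Its vertices are the components of $S\setminus W$, and it has one edge $e_x$ for each $x\in W$. Every component of $T\setminus P$ contains exactly one vertex of $T$. So $f$ induces an equivariant simplicial map $S_W\to T$, sending $e_x$ to the edge which contains $f(x)$.

Whenever $x,y\in W$ and $[x,y]$ is foldable, glue $e_x$ to $e_y$ compatibly with this map. The result is a connected graph $Y$, with an action of $F$ and an equivariant simplicial map $Y\to T$. The edges of $Y$ are the equivalence classes in $W$.

We show that $Y$ is a tree. Lift the quotient map to a map $\pi:S_W\to\widetilde Y$, where $\widetilde Y$ is the universal cover. For $x\in S\setminus W$, let $\lambda(x)\in\widetilde Y$ be the image of the vertex of $S_W$ containing $x$. For $x\in W$, let $\lambda(x)$ be the midpoint of $\pi(e_x)$. We claim that
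$$\lambda(x)=\lambda(y)\quad\text{for every foldable segment }[x,y].\tag{$*$}$$

We may assume $x\ne y$. We use induction on the number of points of $W$ in the open segment $(x,y)$. Let $c=f(x)$. If $c\in P$ and $f(z)=c$ for some $z\in(x,y)$, apply induction to $[x,z]$ and $[z,y]$.

Otherwise, there is a single component $U$ of $T\setminus P$, with $c\in\overline U$, which contains the images of all points of $(x,y)$ close to $x$ or to $y$. The points of $(x,y)$ mapped outside $U$ form finitely many disjoint segments $[z_i,z_i']$ (possibly none), with endpoints in $W$. Each of them is mapped into one component of $T\setminus U$. This component meets $\overline U$ in the single point $p_i=f(z_i)=f(z'_i)$.

The point $p_i$ lies between $c$ and every point of $f([z_i,z_i'])$, so $[z_i,z'_i]$ is foldable. By induction $\lambda(z_i)=\lambda(z_i')$. The edges $\pi(e_{z_i})$ and $\pi(e_{z'_i})$ are therefore equal, and so are their endpoints on the side of $U$.

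The components of $(x,y)\setminus\bigcup_i[z_i,z_i']$ miss $W$, so $\lambda$ is constant on each. We have just seen that consecutive components give the same value. If $c\notin P$, this value is both $\lambda(x)$ and $\lambda(y)$. If $c\in P$, then $\pi(e_x)$ and $\pi(e_y)$ are lifts of the same edge of $Y$, with the same endpoint on the side of $U$. They are therefore equal. This proves $(*)$.

By $(*)$, the map $\pi$ factors through $Y$. The covering $\widetilde Y\to Y$ thus has a section, and $Y=\widetilde Y$ is a tree. In particular, $\lambda$ is equivariant.

Narrow elements are elliptic in $Y$. Indeed, if $g$ is narrow, choose $x\in L_g$ with $f(x)=c_g$. Then $[x,gx]$ is foldable, so $g$ fixes $\lambda(x)$ by $(*)$.

Edge stabilizers of $Y$ are trivial. Indeed, suppose that $g\ne1$ preserves the class of $x\in W$. Then $g$ fixes $p=f(x)$, and $f([x,gx])\subset B(p,t)$. This ball is $g$-invariant, so it contains $f(L_g)$. It follows that $g$ is narrow and $p=c_g$. This contradicts the choice of $P$.

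Finally, $Y$ is nontrivial because it maps equivariantly to $T$. Take for $S'$ the minimal subtree of $Y$, with vertices of valence 2 erased. $\square$

For $f\in M(S)$, we now define
$$\mu(f)=\mathrm{supp}(\mathrm{Nar}(f)).$$

**Corollary 4.5.** *Let $S\in\mathcal S_T$.*

1. *For every $f\in M(S)$, we have $\mu(f)\in\mathcal E(T)$ and $\mathcal V(S)\le\mu(f)$.*
2. *The map $\mu:M(S)\to\mathcal E(T)^{\mathrm{top}}$ is continuous. It is compatible with the embeddings $M(S)\to M(S')$ for $S\le S'$.*

*Proof.* The system $\mu(f)$ is nonempty by Lemma 4.3. It is bounded above by $\mathcal V(S')$, with $S'$ as in Lemma 4.4, so its groups are elliptic in $T$. A nontrivial element which is elliptic in $S$ has width 0, hence is narrow. This gives $\mathcal V(S)\le\mu(f)$.

By Lemma 4.3, $\mu(f')\le\mu(f)$ for $f'$ near $f$, which is continuity. Compatibility holds because the embeddings preserve widths. $\square$

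### Proof of Theorem 4.1

For each closed simplex $\sigma=(S_0<\dots<S_p)$ of $|\mathcal S_T|$, we choose a continuous map $f_\sigma:\sigma\to M(S_p)$. We require these maps to agree on faces, via the embeddings $M(S_i)\to M(S_p)$. This can be done by induction on $p$. Since collapse maps are unique, the maps already chosen fit together on $\partial\sigma$. They extend to $\sigma$ because $M(S_p)$ is contractible.

By Corollary 4.5, the maps $\mu\circ f_\sigma$ define a continuous map
$$\beta:|\mathcal S_T|\to\mathcal E(T)^{\mathrm{top}}.$$

Let $X=|\mathcal S[\mathcal E(T)]|$. This is a subcomplex of $|\mathcal S_T|$, and it is nonempty by Corollary 4.5. Define $\alpha:X\to\mathcal E(T)^{\mathrm{top}}$ by sending the open simplex $S_0<\dots<S_p$ to $\mathcal V(S_p)$. By Proposition 3.2 and (P4), applied to the opposite order on splittings, $\alpha$ is a weak homotopy equivalence.

By Corollary 4.5, we have $\alpha\le\beta$ at every point of $X$. Set $h(x,s)=\alpha(x)$ for $0\le s<1$, and $h(x,1)=\beta(x)$. If $O\subset\mathcal E(T)$ is downward closed, then
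$$h^{-1}(O)=\big(\alpha^{-1}(O)\times[0,1)\big)\cup\big((X\cap\beta^{-1}(O))\times[0,1]\big)$$
is open. So $h$ is a homotopy from $\alpha$ to $\beta|_X$.

Since $|\mathcal S_T|$ is contractible, the weak homotopy equivalence $\alpha$ is homotopic to a constant. Hence $\mathcal E(T)^{\mathrm{top}}$ is weakly contractible. By (P4) and Whitehead's theorem, $|\mathcal E(T)|$ is contractible. $\square$

## 5. The poset of free quotients

### The homotopy type of the boundary

For a finitely generated free group $H\ne1$, let $\widehat{\mathcal Q}(H)$ be the poset of normal subgroups $N$ such that $H/N$ is free, including $1$ and $H$. Let $\mathcal Q(H)=\widehat{\mathcal Q}(H)\setminus\{1,H\}$, so that $\mathcal Q=\mathcal Q(F)$.

Finitely generated free groups are Hopfian, so the rank of $F/N$ strictly decreases when $N$ strictly increases. On $\mathcal Q$ this rank lies between $1$ and $n-1$. Killing the elements of a basis one at a time gives a chain on which all these values occur. Thus $\mathcal Q$ has dimension $n-2$.

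For $S\in\partial\mathcal R$, let $\kappa(S)$ be the subgroup generated by all vertex stabilizers. It is the kernel of the map from $F$ onto the fundamental group of the graph $S/F$. This defines an order-reversing, $\mathrm{Out}(F)$-equivariant map $\kappa:\partial\mathcal R\to\mathcal Q$.

**Theorem 5.1.** *Let $n\ge2$.*

1. *The map $\kappa:\partial\mathcal R\to\mathcal Q$ is a homotopy equivalence.*
2. *Both spaces are homotopy equivalent to a countably infinite wedge of spheres of dimension $n-2$.*

*Proof.* The map $\kappa$ is the composition of $\mathcal V:\partial\mathcal R\to\mathcal F^+$ with the map $\mathcal F^+\to\mathcal Q$ which sends a system to its normal closure. The first map is a homotopy equivalence by Corollary 3.4.

Given $N\in\mathcal Q$, let $T_N$ be a Cayley tree of the free group $F/N$, viewed as an $F$-tree. It is nontrivial and the action is not free. Its elliptic subgroups are the subgroups of $N$. A system contained in $N$ has positive corank, since $N\ne F$. So the fibre of the second map over $\mathcal Q_{\le N}$ is exactly $\mathcal E(T_N)$. It is contractible by Theorem 4.1, and (1) follows from (P1).

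By Corollary 3.4, the $(n-2)$-dimensional complex $\mathcal Q$ is then $(n-3)$-connected. It is therefore homotopy equivalent to a wedge of at most countably many $(n-2)$-spheres.

To count the spheres, map $\mathcal Q$ to the Tits building of $H_1(F;\mathbb Q)$, by sending $N$ to the span of its image. A basis $x_1,\dots,x_n$ of $F$ defines an *apartment* in $\mathcal Q$. It consists of the normal closures of the proper nonempty subsets of the basis, and it is an $(n-2)$-sphere which maps isomorphically to an apartment of the building. The supports of the resulting top-dimensional cycles of the building are not contained in a common finite subcomplex. So these cycles span a group of infinite rank, and the wedge is infinite. $\square$

The identifications of [8] and [23] recalled in the introduction now give:

**Corollary 5.2.** *The boundary of jewel space, and the boundary of the Bestvina–Feighn bordification of reduced outer space, are homotopy equivalent to a countably infinite wedge of $(n-2)$-spheres.* $\square$

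**Examples.**

- If $n=2$, then $\mathcal Q$ is the set of kernels of epimorphisms $F\to\mathbb Z$. It is the vertex set of the Farey tessellation.
- If $n=3$, then $\mathcal Q$ is a bipartite graph. Vertices of one kind are normal closures of primitive elements, and vertices of the other kind are kernels of epimorphisms to $\mathbb Z$. In particular, $\pi_1(\partial\mathcal R)$ is free.

**Remark 5.3.** Normal closure also maps the complex of conjugacy classes of proper nontrivial free factors to $\mathcal Q$. For $n\ge3$ this map is not injective on $H_{n-2}$. Indeed, the bases $(x_1,x_2,x_3,\dots)$ and $(x_1,x_2,x_1x_3x_1^{-1},\dots)$ define the same apartment of $\mathcal Q$. They define different top-dimensional cycles of free factors, because $\langle x_2,x_3\rangle$ is not conjugate to $\langle x_2,x_1x_3x_1^{-1}\rangle$.

### Intervals

**Theorem 5.4.** *The poset $\mathcal Q$ is homotopy Cohen–Macaulay. More precisely, let $N_0<N$ in $\widehat{\mathcal Q}(F)$, and let $m$ be the difference between the ranks of $F/N_0$ and $F/N$. Then the open interval $(N_0,N)$ is $(m-3)$-connected and has dimension $m-2$.*

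*Proof.* The dimension is at most $m-2$. It suffices to prove connectivity: intervals with $m\ge2$ are then nonempty, so all maximal chains have the expected length. We may assume $m\ge2$. Passing to $F/N_0$, we may also assume $N_0=1$. If $N=F$, we apply Theorem 5.1, so suppose $N\in\mathcal Q$.

A system in $\mathcal E(T_N)$ has rank at most $m$, with equality if and only if its normal closure is $N$. Let $\mathcal X\subset\mathcal E(T_N)$ consist of the systems of rank less than $m$. As in the proof of Theorem 5.1, normal closure is a homotopy equivalence $\mathcal X\to\mathcal Q_{<N}$.

Since $\mathcal E(T_N)$ is contractible, it suffices by (P1) to show that
$$\mathcal X_{\le\mathcal A}=\{\mathcal B\in\mathcal X:\mathcal B\le\mathcal A\}$$
is $(m-3)$-connected for every $\mathcal A\in\mathcal E(T_N)$. This is clear if $\mathcal A\in\mathcal X$.

Let $\mathcal A=\{[A_1],\dots,[A_k]\}$ have rank $m$, and let $n_i$ be the rank of $A_i$. An element of $\mathcal X_{\le\mathcal A}$ is a tuple $(\mathcal B_1,\dots,\mathcal B_k)$ of free factor systems of the groups $A_i$, not all empty and not all of corank 0. Taking normal closures inside each $A_i$ gives a map
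$$\mathcal X_{\le\mathcal A}\longrightarrow\Big(\prod_i\widehat{\mathcal Q}(A_i)\Big)\setminus\{(1,\dots,1),(A_1,\dots,A_k)\}.$$

The fibre below $(N_1,\dots,N_k)$ consists of the tuples, not all empty, with $\mathcal B_i$ contained in $N_i$. By (P3) it is the join of the posets $E_i$ of nonempty systems of $A_i$ contained in $N_i$. Choose $i$ with $N_i\ne1$. If $N_i=A_i$, then $E_i$ has a greatest element. Otherwise $E_i$ is contractible by Theorem 4.1, applied to $A_i$. The fibre is thus contractible, and the map is a homotopy equivalence.

Each $\mathcal Q(A_i)$ is homotopy equivalent to a wedge of $(n_i-2)$-spheres by Theorem 5.1 (it is empty if $n_i=1$). By (P3), the target is homotopy equivalent to a wedge of spheres of dimension $\sum_i(n_i-2)+2(k-1)=m-2$. $\square$

## 6. Applications to automorphisms

We now consider the $\mathrm{Out}(F)$-module
$$\mathrm{St}=\widetilde H_{n-2}(\partial\mathcal R;\mathbb Z)\simeq\widetilde H_{n-2}(\mathcal Q;\mathbb Z).$$
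It is free as an abelian group. It maps onto the Steinberg module of $GL_n(\mathbb Z)$, because the latter is generated by the apartments coming from bases of $\mathbb Z^n$ [1], and such bases lift to $F$.

### A resolution by graphs

Let $C_*=C_*(\mathcal R,\partial\mathcal R)$ be the relative simplicial chain complex. The group $C_j$ is generated by marked graphs of rank $n$ with $j+1$ ordered edges, with no separating edge and all valences at least 3. Reordering the edges multiplies a generator by the sign of the permutation. The boundary map is the alternating sum of the collapses of the edges which are not loops.

**Corollary 6.1.** *There is an exact sequence of $\mathrm{Out}(F)$-modules*
$$0\to C_{3n-4}\to\dots\to C_n\to C_{n-1}\to\mathrm{St}\to0.$$
*For every $\mathbb Q[\mathrm{Out}(F)]$-module $M$, we have*
$$H_{j+n-1}(C_*\otimes_{\mathrm{Out}(F)}M)\simeq H_j(\mathrm{Out}(F);\mathrm{St}\otimes M).$$

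*Proof.* Since $\mathcal R$ is contractible, $H_j(C_*)\simeq\widetilde H_{j-1}(\partial\mathcal R)$. This vanishes for $j\ne n-1$ by Theorem 5.1. Marked graphs have finite stabilizers, so the resolution is projective over $\mathbb Q[\mathrm{Out}(F)]$ after tensoring with $\mathbb Q$. $\square$

When $M$ is trivial or is the determinant representation, $C_*\otimes_{\mathrm{Out}(F)}M$ is a commutative graph complex restricted to graphs without separating edges (compare [10]). Its homology is therefore group homology, as is the case for the Voronoi complex of $GL_n(\mathbb Z)$.

**Proposition 6.2.** *The group $\mathrm{St}$ is generated by symbols $[x_1,\dots,x_n]$, one for each ordered basis of $F$, subject only to the following relations:*

1. *permuting the entries multiplies a symbol by the sign of the permutation, and inverting an entry does not change it;*
2. *conjugating one entry by another does not change a symbol;*
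3. $[x,y,x_3,\dots,x_n]=[x,xy,x_3,\dots,x_n]+[xy,y,x_3,\dots,x_n]$.

*Proof.* The graphs with $n$ edges are roses. So $C_{n-1}$ is generated by the symbols, subject to (1) and to invariance under simultaneous conjugation of all entries. This invariance follows from (1) and (2).

By Corollary 6.1, the other relations are the boundaries of graphs $\Gamma$ with two vertices $u,v$. Such a graph consists of $j\ge2$ edges $e_0,\dots,e_{j-1}$ from $u$ to $v$, together with loops.

If $j\ge4$, expand $v$ into an edge, so that one endpoint receives $e_0,e_1$ and the other receives everything else. The boundary of the new graph is $\pm\Gamma$ plus a combination of graphs with $j-1$ or $3$ connecting edges. Since $\partial\partial=0$, the relations with $j=2,3$ imply all the others.

Take $u$ as basepoint. Let $\mathbf a$ be the list of loops at $u$, and let $\mathbf b$ be the list of loops at $v$, joined to $u$ by $e_1$. Set $x=e_0\bar e_1$ and, if $j=3$, $y=e_1\bar e_2$. Modulo (1), the boundary of $\Gamma$ is
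$$[x,\mathbf a,x\mathbf bx^{-1}]-[x,\mathbf a,\mathbf b]$$
if $j=2$, and
$$[x,xy,\mathbf a,x\mathbf bx^{-1}]-[x,y,\mathbf a,\mathbf b]+[xy,y,\mathbf a,y^{-1}\mathbf by]$$
if $j=3$. Both vanish modulo (1)–(3).

Conversely, (3) is the case $j=3$ with $\mathbf b$ empty. For $n\ge3$, (2) is the case $j=2$ with $\mathbf b$ a single loop. For $n=2$, it is a simultaneous conjugation. $\square$

### Duality

By [2], there is an $\mathrm{Out}(F)$-module $D$, the *dualizing module*, such that
$$H^i(\Lambda;M)\simeq H_{2n-3-i}(\Lambda;D\otimes M)$$
for every torsion-free subgroup $\Lambda$ of finite index and every $\Lambda$-module $M$. The resolution of Corollary 6.1 has length $2n-3$, as one would expect if $\mathrm{St}$ were $D$. Here, however, the analogy with arithmetic groups stops.

**Proposition 6.3.** *If $n\ge3$, the modules $\mathrm{St}$ and $D$ are not isomorphic over any subgroup of finite index of $\mathrm{Out}(F)$.*

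*Proof.* It suffices to consider a torsion-free subgroup $\Lambda$ of finite index which acts trivially on $H_1(F;\mathbb F_2)$. By duality, $H_{2n-3}(\Lambda;D\otimes\mathbb F_2)$ has dimension 1. We show that $H_{2n-3}(\Lambda;\mathrm{St}\otimes\mathbb F_2)$ has dimension at least 2.

The group $\Lambda$ acts freely on marked graphs, with finitely many orbits. By Corollary 6.1, an element of $H_{2n-3}(\Lambda;\mathrm{St}\otimes\mathbb F_2)$ is therefore a $\Lambda$-invariant set $Z$ of marked trivalent graphs without separating edges, such that every generator of $C_{3n-5}$ is a face of an even number of members of $Z$.

Let $V\subset H_1(F;\mathbb F_2)$ be a subspace of dimension 2. Each edge $e$ of a marked graph defines a linear form $e^*$ on $V$, the coefficient of $e$ in a cycle. Let $Z_V$ be the set of marked trivalent graphs such that $e^*\ne0$ for all $e$. This set is $\Lambda$-invariant, and its members have no separating edge.

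A generator $\Gamma$ of $C_{3n-5}$ has one vertex of valence 4, which may be expanded in three ways. Expansion does not change the forms of the old edges, so we may assume that these are all nonzero. The four half-edges at this vertex then carry nonzero forms with sum 0. These must be $a,a,b,b$, possibly with $a=b$. In the three expansions, the new edge carries $0$, $a+b$ and $a+b$. So $\Gamma$ is a face of 0 or 2 members of $Z_V$, and $Z_V$ is a cycle.

Now consider a circle with $2n-2$ vertices, with chords joining opposite vertices. Color the edges of the circle alternately with two colors, and the chords with a third. The three unions of two color classes are the nonzero elements of a plane in the homology of this graph, and no $e^*$ vanishes on that plane. Since $\mathrm{Out}(F)$ acts transitively on planes, every $Z_V$ is nonempty.

Finally, take $\Gamma\in Z_V$ and an edge $e$ of $\Gamma$. The cycles avoiding $e$ form a subspace of dimension $n-1\ge2$. If $V'$ is a plane in this subspace, then $\Gamma\notin Z_{V'}$. Thus $Z_V$ and $Z_{V'}$ are distinct and nonzero, hence linearly independent over $\mathbb F_2$. $\square$
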